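\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Stability of normal bundles of Brill--Noether curves in $\PP^5$ and $\PP^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in characteristic zero, when the normal bundle of a general Brill--Noether curve of genus $g\geq 2$ and degree $d$ in $\PP^5$ or $\PP^6$ is stable. The exceptions are $(g,d)=(2,7),(4,9),(6,10)$ in $\PP^5$ and $(g,d)=(2,8),(2,9)$ in $\PP^6$. For $r\geq 9$, we prove stability for general nonspecial curves in $\PP^r$ of any degree and of genus $g\geq\max(9,(r+5)/2)$. We also show that the finiteness conjecture of Coskun--Larson--Vogt fails in characteristic $2$.
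\end{abstract}

\maketitle

\section{Introduction}

Let $r\geq 3$, and suppose that $\rho(g,r,d)=g-(r+1)(g-d+r)$ is nonnegative. Exactly one component of the Hilbert scheme of smooth nondegenerate curves of genus $g$ and degree $d$ in $\PP^r$ dominates $M_g$. Its members, and their limits, are the \emph{Brill--Noether curves}, or \emph{BN-curves}. We study the stability of the normal bundle $N_C$ of a general BN-curve $C$. Except in Proposition~\ref{prop:char2}, the ground field is algebraically closed of characteristic zero.

The slope of a vector bundle $E$ on a curve is $\mu(E)=\deg E/\operatorname{rk}E$. The bundle is \emph{stable} if all its nonzero proper subbundles have smaller slope, and \emph{semistable} if none has larger slope. These properties are unaffected by twisting, so we work with
\[E_C=N_C(-1),\qquad\text{of rank } n=r-1 \text{ and slope } \mu=\frac{2d+2g-2}{n}.\]

Coskun, Larson and Vogt conjectured that $N_C$ is stable for all but finitely many triples $(g,d,r)$ with $g\geq2$ \cite[Conjecture 1.1]{CLV1}, and asked for a classification of the exceptions \cite[Problem 5.28]{CLV3}. They found the two exceptions in $\PP^3$ \cite{CLV1}, and Coskun, Jovinelly and Larson found the five exceptions in $\PP^4$ \cite{CJL}. Coskun and Smith proved that each $\PP^r$ has finitely many \cite{CS}. Semistability has been decided for canonical curves \cite{CLV2}, for integral slope \cite{LV}, and in genus two \cite{Liu}, and stability is known for the general canonical curve in $\PP^6$ \cite{AFO}. Our main theorem gives the full classification in the next two dimensions.

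\begin{theorem}\label{thm:main}
Let $C\subset\PP^r$ be a general BN-curve of genus $g\geq2$ and degree $d$, where $r\in\{5,6\}$. Then $N_C$ is stable if and only if
\[(g,d,r)\notin\{(2,7,5),\ (4,9,5),\ (6,10,5),\ (2,8,6),\ (2,9,6)\}.\]
It is strictly semistable for $(4,9,5)$ and $(2,9,6)$, and unstable for the other three triples.
\end{theorem}

One of our degenerations also gives an explicit result in higher dimension.

\begin{theorem}\label{thm:high}
Let $r\geq9$, $d\geq g+r$ and $g\geq\max(9,(r+5)/2)$. Then a general BN-curve of genus $g$ and degree $d$ in $\PP^r$ has stable normal bundle.
\end{theorem}

\begin{remark}
When $d=g+r$, the stability criteria of \cite{CS} require $g$ to be of order $r^3$. We do not obtain a complete classification for any $r\geq7$, although we know of no exception there in characteristic zero.
\end{remark}

The classifications in $\PP^3$ and $\PP^4$ are independent of the characteristic. This is no longer so for $r\geq5$.

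\begin{proposition}\label{prop:char2}
In characteristic $2$, a general BN-curve of genus $2$ and degree $2r-2$ in $\PP^r$ has unstable normal bundle for every $r\geq4$. In particular, \cite[Conjecture 1.1]{CLV1} is false in characteristic $2$.
\end{proposition}

\subsection{The exceptional cases}\label{sec:exc}
The three unstable cases are well known \cite{CS}. In the other two, $\mu$ is an integer, so $N_C$ is semistable by Theorem~\ref{thm:known}(2) below. Write $L=\OO_C(1)$ and $K=K_C$.

\subsubsection{The cases $(2,7,5)$ and $(2,8,6)$} The hyperelliptic pencil sweeps out a scroll $S$, and $\deg N_{C/S}=12$. This exceeds $\mu(N_C)$, which is $11$ and $58/5$ respectively.

\subsubsection{The case $(6,10,5)$} The curve lies on a quintic del Pezzo surface $S$, and $\deg N_{C/S}=20>35/2=\mu(N_C)$.

\subsubsection{The case $(4,9,5)$}\label{sec:49} Let $M$ be a $g^1_3$. Since $H^0(LM^{-2})=0$, the base-point-free pencil trick gives $H^0(M)\otimes H^0(LM^{-1})\cong H^0(L)$. So $C$ lies on a Segre threefold $\Sigma=\PP^1\times\PP^2$. The subbundle $N_{C/\Sigma}(-1)\subset E_C$ and its quotient have rank $2$ and determinants $LKM^{-1}$ and $LM$. Both have slope $6=\mu$.

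\subsubsection{The case $(2,9,6)$, and characteristic $2$} Let $C$ be a general BN-curve of genus $2$ in $\PP^r$, with $r\geq4$, embedded by $V\subset H^0(L)$. Let $\pi\colon C\to\PP^1$ be the hyperelliptic map. The bundle of principal parts $\mathcal P^1(\pi_*L)$ has rank $4$ and degree $2d-10$. Evaluation $V\otimes\OO\to\mathcal P^1(\pi_*L)$ is generically surjective, so its kernel $\mathcal K$ has rank $r-3$ and degree at least $10-2d$. A general fiber of $\mathcal K$ consists of the sections vanishing doubly along a fiber of $\pi$. Hence
\[\pi^*\mathcal K\subset E_C^\vee=\ker\big(V\otimes\OO_C\to\mathcal P^1(L)\big).\]
If $\mathcal K$ has a summand of degree at least $-2$, then $E_C$ has a line bundle quotient of degree at most $4$. For $(d,r)=(9,6)$ such a summand exists, because $\mu(\mathcal K)\geq-8/3$. Here $\mu=4$, so $E_C$ is not stable.

\begin{proof}[Proof of Proposition~\ref{prop:char2}]
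We use an observation made for rational curves in \cite{CLV1,LV}. In characteristic $2$, the evaluation map above is the Frobenius pullback of $V\otimes\OO\to\mathrm{Fr}_*\pi_*L$. Thus all summands of $\mathcal K$ have even degree. For $d=2r-2$ we have $\mu(\mathcal K)>-4$, so some summand has degree at least $-2$. But $\mu=4+2/(r-1)>4$.
\end{proof}

\subsection*{Overview of the proof}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to $45$ cases of genus at most $6$. It uses the hyperplane degeneration of \cite{CJL} and an extension of the degeneration of canonical curves in \cite{CLV2}.

Section~\ref{sec:join} introduces our main tool. We place two curves in complementary linear subspaces and join them by lines. After the lines are contracted, the normal bundle splits in two, which bounds the degrees of its subbundles by a short formula. This proves Theorem~\ref{thm:high} and about half of the $45$ cases. Section~\ref{sec:final} treats the others by specializing the linear series on a fixed curve.

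\section{Preliminaries}\label{sec:prelim}

Write $\PP^r=\PP A$, the space of lines in a vector space $A$. We allow a curve to be an unramified map from a nodal curve, and then use the normal bundle of the map. Put $s=g+r-d$, so that $\rho=g-(r+1)s$. A direct sum of line bundles is \emph{balanced} if their degrees differ by at most one.

\subsection{Subbundles on Nodal Curves}
Let $E$ be a bundle on a connected nodal curve $X$ with smooth components. A \emph{subbundle} $F$ of rank $k$ means a rank $k$ subbundle on each component. Following \cite[\S2]{CLV1}, its \emph{adjusted degree} is the sum of their degrees minus, for each node, the codimension of the intersection of the two fibers in either of them. This equals $\chi(\mathcal F)-k\chi(\OO_X)$, where $\mathcal F\subset E$ is the sheaf of sections lying in $F$.

Let $e_k(E)$ be the largest adjusted degree in rank $k$. In a one-parameter family, a subbundle of the generic fiber has a limit of at least the same adjusted degree. So a general BN-curve has stable normal bundle if some nodal BN-curve $X$ with the same invariants satisfies $e_k(E_X)<k\mu$ for $0<k<n$.

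\subsection{Modifications and Lines}
For a smooth curve $C$, the fiber of $E_C$ at $x$ is $A/T_x$, where $T_x$ is the cone over the tangent line. A vector $v\in A$ thus gives a section of $E_C$. If $v\notin T_u$ and $z$ is a local parameter at $u$, let $E_C[ju\to v]$ be the bundle obtained by adjoining $v/z^j$ near $u$.

The restriction of $E_X$ to a component $C$ of a nodal curve $X$ is obtained from $E_C$ by one such modification, with $j=1$, at each node, toward the tangent line of the other branch \cite[Corollary 3.2]{HH}. The subsheaf $E_C$ consists of the sections that do not smooth the nodes. For the next lemma, see \cite[Lemma 8.4]{ALY} and \cite[Lemma 4.1, Remark 4.2, and the proof of Lemma 5.1]{CJL}.

\begin{lemma}\label{lem:lines}
Let $X=X'\cup\Lambda$ be a nodal curve, where $\Lambda$ is a line.
\begin{enumerate}
\item Suppose $\Lambda=\overline{uv}$ meets $X'$ only at $u$. Then $e_k(E_X)\leq e_k(E_{X'}[2u\to v])$. In a smoothing with smooth total space, the twisted normal bundles specialize to $E_{X'}[2u\to v]$ after $\Lambda$ is contracted. The same holds with further modifications away from $\Lambda$.
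\item Suppose $\Lambda$ meets $X'$ at two points $x,y$ with skew tangent lines. Then there is an exact sequence
\[0\to W\cong\OO(1)^{\oplus2}\to E_X|_\Lambda\to A/(T_x+T_y)\otimes\OO\to0.\]
If $T_y=\langle y,y'\rangle$ and $z$ is a parameter on $X'$ at $x$, then $W|_x$ is spanned by $y/z$ and $y'$.
\end{enumerate}
\end{lemma}

\subsection{Known Results on Brill--Noether Curves}

\begin{theorem}\label{thm:known}
Let $C\subset\PP^r$ be a general BN-curve, with $r\geq3$.
\begin{enumerate}
\item If $g=0$, then $E_C$ is balanced \cite{Sa}. If $g=1$, it is semistable \cite{EL}, \cite[Theorem 3.1]{CS}. If $(g,d,r)=(1,5,3)$, it is not a sum of two isomorphic line bundles \cite[Lemma 5.4]{CJL}.
\item If $r\geq4$, $\mu\in\mathbb Z$ and $(g,d,r)\neq(2,7,5)$, then $E_C$ is semistable. This follows from interpolation \cite[Theorem 1.4]{LV}; see \cite[\S2]{CS}.
\item If $r=4$ and $g\geq2$, then $E_C$ is stable unless $(g,d)\in\{(2,6),(3,7),(5,8),(6,9),(7,10)\}$. For $(3,7)$ it is $\bigoplus_{i=1}^3\OO_C(1)(-s_i)$, where $\OO_C(1)=K(s_1+s_2+s_3)$. For $(5,8)$ it is semistable of slope $8$. For $(6,9)$ its Harder--Narasimhan (HN) slopes are $10$ and $9$ \cite[Theorem 1.1 and \S1.1]{CJL}.
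\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:BN}
Let $C\subset\PP^r$ be a BN-curve.
\begin{enumerate}
\item \cite[Lemma 2.5]{CS} The union of $C$ with a general $1$-secant line, $2$-secant line, or $(r+2)$-secant rational normal curve is a BN-curve.
\item \cite[Theorem 1.9]{La} Let $D$ be a BN-curve of genus $g'$ and degree $d'$ in a hyperplane $H$. Suppose $C$ and $D$ pass through a set $\Gamma$ of $\ell$ general points of $H$, along which $C$ is transverse to $H$. If $1\leq\ell\leq r+2$ and $d'+\ell\geq g'+r$, then $C\cup_\Gamma D$ is a BN-curve, provided its Brill--Noether number is nonnegative.
\end{enumerate}
\end{lemma}

By (1), a general BN-curve specializes to a curve with a rational normal curve as a component.

\subsection{Translations of Elliptic Curves}
Variants of the following lemma appear in \cite{CLV2,CS} and \cite[Lemma 5.6]{CJL}.

\begin{lemma}\label{lem:transl}
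Let $Y$ be an elliptic curve and $Q$ an irreducible variety with an action of $\mathfrak S_\ell$. Suppose $\delta\colon Y^\ell\times Q\dashrightarrow\Pic^eY$ is $\mathfrak S_\ell$-invariant and commutes with translations of $Y$. Then $\ell$ divides $e$.
\end{lemma}

\begin{proof}
We can write $\delta=\sum\psi_j(y_j)+\delta'(q)$ with $\psi_j\in\operatorname{End}Y$. By symmetry all $\psi_j$ are equal, and by equivariance $\ell\psi_1=e$. So $e/\ell$ is an algebraic integer.
\end{proof}

\section{Reduction to Finitely Many Cases}\label{sec:red}

\subsection{Curves in a Hyperplane}
Let $X=C\cup_\Gamma D$, where $D$ lies in a hyperplane $H$ and $C$ is transverse to $H$ at the $\ell$ points of $\Gamma$. Put $E'=N_{D/H}(-1)$. Then $\deg E_X=\deg E_C+\deg E'+2\ell$, and there is an exact sequence
\begin{equation}\label{eq:D}
0\to E'\to E_X|_D\to\OO_D(\Gamma)\to0.
\end{equation}

\begin{lemma}\label{lem:hyp}
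A rank $k$ subbundle $(F_C,F_D)$ of $E_X$, with $0<k<n$, has adjusted degree at most
\[\max\big\{e_k(E')+\deg(F_C\cap E_C),\ \ e_{k-1}(E')+\ell+\deg F_C\big\}.\]
\end{lemma}

\begin{proof}
If $F_D\not\subset E'$, then \eqref{eq:D} gives the second bound. If $F_D\subset E'$, then $F_D$ smooths no node. So the two fibers differ at each node that $F_C$ smooths, which gives the first bound.
\end{proof}

We will need elliptic curves with a prescribed hyperplane section. Let $H=\PP A'$, and let $p_1,\dots,p_\ell\in A'$ be in linear general position, with $\ell\geq r+1$. Choose a relation $\sum c_jp_j=0$ with all $c_j\neq0$, and distinct points $y_1,\dots,y_\ell$ on an elliptic curve $Y$. Fix a holomorphic form on $Y$. There is an $A'$-valued function $\varphi$ on $Y$, unique up to a constant, whose only poles are simple poles at the $y_j$ with residues $c_jp_j$. Then
\begin{equation}\label{eq:Y}
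[1:\varphi]\colon Y\to\PP^r
\end{equation}
is nondegenerate of degree $\ell$ and meets $H$ transversely at the $p_j$. If $\ell>r+1$, letting $c_\ell\to0$ specializes $Y$ to $Y'\cup\overline{up_\ell}$. Here $Y'$ is constructed in the same way from $p_1,\dots,p_{\ell-1}$, and $u\in Y'$ is general.

The next corollary is the analog of \cite[Proposition 3.3]{CJL}.

\begin{corollary}\label{cor:period}
Suppose the general BN-curve $C\subset\PP^r$ of genus $g$ and degree $d$ has stable normal bundle. Then the same holds for
\begin{enumerate}
\item $(g,d+r-1)$;
\item $(g+16,d+12)$, if $r=5$, $s\geq-1$ and $\rho\geq8$;
\item $(g+19,d+16)$, if $r=6$ and $\rho\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Attach a general BN-curve $D\subset H$ with $(g',d',\ell)$ equal to $(0,r-1,1)$, $(10,12,7)$ and $(13,16,7)$ respectively. In each case $E'$ is semistable of slope $2\ell$, so $\mu(E_X)=\mu(E_C)+2\ell$. Both bounds in Lemma~\ref{lem:hyp} are at most $2\ell k+e_k(E_C)<k\mu(E_X)$.

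To apply Lemma~\ref{lem:BN}(2), we check that $\Gamma$ can be taken general in $H$. In (1) and (3), any two sets of $\ell$ points in linear general position are projectively equivalent. In (2), $D$ specializes to a curve containing a rational normal quartic. Also, $C$ specializes to the union of a general elliptic curve of degree $7$ with $\rho-7$ bisecant lines and $s+1$ rational normal curves. The quartic passes through $7$ general points of $H$, and so does the elliptic curve by \eqref{eq:Y}.
\end{proof}

\subsection{Attaching an Elliptic Curve}
For the rest of this section, $r\in\{5,6\}$. Let $D\subset H$ be a general BN-curve of genus $g'$ and degree $d'$, with $s'=g'+r-1-d'\leq2$. Let $\Gamma=\{p_1,\dots,p_\ell\}\subset D$ be general, let $Y$ be a general curve \eqref{eq:Y}, and put $X=Y\cup_\Gamma D$. Then
\[g=g'+\ell,\qquad d=d'+\ell,\qquad s=s'+1,\qquad\deg E_Y=2\ell,\qquad\deg E_X|_Y=3\ell.\]

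If $D$ is a rational normal curve and $\ell=r+1$, this is the degenerate canonical curve of \cite{CLV2}. In that case $E_X|_D$ has splitting type $(4,3,3,2)$ for $r=5$ and $(3,3,3,3,3)$ for $r=6$, and $E_X|_Y$ is semistable for $r=6$ \cite[Lemma 3.1 and Theorem 4.1]{CLV2}.

\begin{lemma}\label{lem:XBN}
Suppose $\rho(g'+\ell_0,r,d'+\ell_0)\geq0$ for some $\ell_0\in\{r+1,r+2\}$ with $\ell_0\leq\ell$. Then $X$ is a BN-curve and a smooth point of the Hilbert scheme.
\end{lemma}

\begin{proof}
If $\ell=\ell_0$, then $\Gamma$ is general in $H$, and Lemma~\ref{lem:BN}(2) applies. The sheaf $N_X$ is filtered by $N_X|_Y(-\Gamma)=E_X|_Y$, $N_{D/H}$ and $\OO_D(1)(\Gamma)$. All three have vanishing $H^1$, so $H^1(N_X)=0$. For larger $\ell$, specialize $X$ to the union of such a curve with bisecant lines. Adding a bisecant line preserves both the BN property and the vanishing of $H^1$. The union therefore lies on the BN component and on no other.
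\end{proof}

\begin{lemma}\label{lem:Y}
If $\ell\geq7$, then $E_Y$ and $E_X|_Y$ are semistable.
\end{lemma}

\begin{proof}
Call these bundles $E_\ell$ and $E_\ell^+$. They depend on $D$ only through $\Gamma$ and the tangent lines there. By specialization, we may therefore assume that $D$ is a rational normal curve. The determinant of a term of either HN-filtration is independent of the $c_j$ and of the constant in $\varphi$, since these vary in a vector space. By Lemma~\ref{lem:transl}, its degree is $a\ell$ for some integer $a$. Let $k$ be its rank. We use induction on $\ell$. Specializing $Y$ to $Y'\cup\overline{up_\ell}$ and applying Lemma~\ref{lem:lines} gives
\[e_k(E_\ell)\leq e_k(E_{\ell-1})+2,\qquad e_k(E_\ell^+)\leq e_k(E^+_{\ell-1})+1+\min(k,2).\]

The bundle $E_{r+1}$ is semistable by Theorem~\ref{thm:known}(1). If $E_{\ell-1}$ is semistable and $E_\ell$ is not, then $0<(an-2k)(\ell-1)\leq(2-a)n$. This is impossible, as $\ell-1>n$. If $E^+_{\ell-1}$ is semistable and $E_\ell^+$ is not, then
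\[0<(an-3k)(\ell-1)\leq(1+\min(k,2)-a)n.\]
This forces $a=1$ and $k\geq2$, contradicting $an>3k$.

It remains to prove that $E_7^+$ is semistable when $r=5$. By the above we may assume that $E_6^+$ is unstable. The terms of its HN-filtration have degrees divisible by $6$, and $e_k(E_6^+)\leq3k+6$. So its maximal destabilizing subbundle $F_0$ has slope $6$ and rank at most $2$, and $E_6^+/F_0$ is semistable of slope at most $4$.

Suppose $E_7^+$ is unstable. Its maximal destabilizing subbundle has degree a multiple of $7$ exceeding $21k/4$, hence at least $7k$. Let $F$ be its limit on $Y'\cup\overline{up_7}$. We have $k\neq3$, since $e_3(E_7^+)\leq18$. For $k\leq2$ we get $\deg(F|_{Y'}\cap E_6^+)\geq6k-1$, which forces $F|_{Y'}\cap E_6^+\subset F_0$. The fiber $F_0|_u$ defines a linear space meeting $H$ in at most a plane, and the tangent line to $D$ at the general point $p_7$ misses it. So $F|_{Y'}\subset E_6^+$, and its fiber at $u$ meets $W|_u$ trivially. The adjusted degree of $F$ is then at most $6k$, a contradiction.
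\end{proof}

\begin{proposition}\label{prop:Y}
Suppose $\ell\geq7$ and $X$ satisfies the hypothesis of Lemma~\ref{lem:XBN}. Let $C$ be a general smoothing.
\begin{enumerate}
\item If $E'$ is semistable and $\ell<\mu(E')<2\ell$, then $E_C$ is stable.
\item If $\gcd(\ell,n)=1$ and the HN slopes of $E_X|_D$ differ by less than $\ell$, then $E_C$ is simple.
\item If $E_C$ is simple but not stable, then $E_X$ has a subbundle $(F_Y,F_D)$ of rank $0<k<n$ and adjusted degree at least $k\mu$, such that
\[\deg(F_Y\cap E_Y)\leq\ell\lfloor2k/n\rfloor\qquad\text{and}\qquad\deg F_Y\leq\ell\lfloor3k/n\rfloor.\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\mu'=\mu(E')$, so that $n\mu=(n-1)\mu'+4\ell$. By Lemma~\ref{lem:Y}, the two bounds of Lemma~\ref{lem:hyp} are at most $k\mu-\frac kn(2\ell-\mu')$ and $k\mu-(1-\frac kn)(\mu'-\ell)$.

(2) The bundle $E_X|_Y$ is stable, since $\gcd(3\ell,n)=1$. After subtracting a scalar, an endomorphism of $E_X$ therefore vanishes on $Y$. It then gives a map $E_X|_D\to E_X|_D(-\Gamma)$, which is zero by the slope hypothesis. So $E_X$ is simple, and hence so is $E_C$.

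(3) If $E_C$ is unstable, let $F$ be its maximal destabilizing subbundle. Otherwise let $F$ be the sum of its stable subbundles of slope $\mu$, which is proper because $E_C$ is simple and not stable. In both cases $F$ is defined over the function field of the BN component.

Blow up this component along the locus of the curves $X$, and take the limit of $F$ at the generic point of the exceptional divisor. By Lemma~\ref{lem:XBN}, this divisor is generically a projective bundle over the locus. Hence $\det F_Y$ and $\det(F_Y\cap E_Y)$ depend only on $X$. They are also independent of the $c_j$ and of the constant in $\varphi$. Apply Lemma~\ref{lem:transl}, with $Q$ the space of $(D,p_1,\dots,p_\ell)$. Both degrees are divisible by $\ell$, and Lemma~\ref{lem:Y} gives the bounds.
\end{proof}

\begin{lemma}\label{lem:bal}
If $D$ is rational and $\ell\geq7$, then $E_X|_D$ is balanced.
\end{lemma}

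\begin{proof}
First let $D=R$ be a rational normal curve. In the specialization $Y'\cup\overline{up_\ell}$, passing from $\ell-1$ to $\ell$ modifies the bundle at $p_\ell$ toward $u$. As $Y'$ is nondegenerate, a general $u$ raises a summand of lowest degree. The claim thus follows from the splitting types for $\ell=r+1$.

In general, specialize $D$ to the union of $R$ and $1$-secant lines in $H$. By Lemma~\ref{lem:lines}(1), it suffices to prove the following. Let $G$ be balanced of slope at least $3$, with $N_{R/H}(-1)=\OO(2)^{\oplus n-1}$ as a subsheaf of corank one, whose saturation in $G$ may be larger. Then $G[2u\to v]$ is balanced for general $u\in R$ and $v\in A'$, provided that the image of $A'\otimes\OO$ in the last HN quotient $\OO(a)^{\oplus t}$ of $G$ has rank at least $\min(t,2)$. We prove this first, and then verify the proviso in the range where the lemma is used, namely $d'\leq2n$. The lemma is asserted only in that range.

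If $t=1$, the first of the two modifications makes all summands equal, and the claim follows. If $t\geq2$, we need the value and the derivative of $v$ at $u$ to be independent in $\OO(a)^{\oplus t}$. This holds unless every $v$ defines a constant map to $\PP^{t-1}$. In that case the image of $A'$ in $H^0(\OO(a))^{\oplus t}$ is a linear space of decomposable tensors. As it generates a sheaf of rank at least $2$, it consists of a single form times constant vectors. So it generates a trivial bundle, which cannot be a quotient of $\OO(2)^{\oplus n-1}$.

The proviso can fail only if $t<n$ and the subbundle $\OO(a+1)^{\oplus n-t}\subset G$ lies in the saturation of $N_{R/H}(-1)$. The preceding paragraph, applied in $H$, shows that after $j$ modifications this saturation is balanced of slope $2+2j/(n-1)$. Before the last line is added we have $j\leq n-1$. So its summands have degree at most $3$ if $2j\leq n-1$, and at most $4$ otherwise. On the other hand $\mu(G)\geq3+2j/n$, so $a\geq3$ in the first case and $a\geq4$ in the second. Thus the proviso holds.
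\end{proof}

\begin{theorem}\label{thm:reduce}
It suffices to prove stability in Theorem~\ref{thm:main} for the following degrees.
\begin{center}
\begin{tabular}{c|ccccc}
 & $g=2$ & $g=3$ & $g=4$ & $g=5$ & $g=6$\\\hline
$r=5$ & $8$--$11$ & $8$--$11$ & $10$--$13$ & $10$--$13$ & $11$--$14$\\
$r=6$ & $10$--$14$ & $9$--$13$ & $10$--$14$ & $11$--$15$ & $12$--$16$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
For $g\leq6$, apply Corollary~\ref{cor:period}(1). For $g\geq7$, the same corollary lets us assume $s>-n$. In the first three cases below, Lemma~\ref{lem:XBN} applies with $\ell_0=7$.

\smallskip
\emph{Case $s\leq1$.} Choose $\ell\in\{g,g-1\}$ prime to $n$, with $\ell\geq7$. Then $g'\leq1$, and the HN slopes of $E'$ lie in $[2,6]$. By \eqref{eq:D} and Proposition~\ref{prop:Y}(2), $E_C$ is simple. Now take $\ell=g$, so that $D$ is rational of degree $n+1-s\leq2n$. Since $n\nmid3k$, Lemma~\ref{lem:bal} bounds the adjusted degree of a subbundle as in Proposition~\ref{prop:Y}(3) by
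\[\frac{(3k-1)\ell}{n}+k\mu(E_X|_D)+\frac{k(n-k)}n=k\mu-\frac{\ell-k(n-k)}n<k\mu.\]
Hence $E_C$ is stable.

\smallskip
\emph{Case $s=2$, $r=5$.} Here $g\geq12$. Take $(g',d')=(5,8)$ or $(6,9)$, so that $\ell=g-g'\geq7$ is odd. By Theorem~\ref{thm:known}(3) and Proposition~\ref{prop:Y}(2), $E_C$ is simple. Let $b$ be the largest HN slope of $E'$. Then $(b,\mu)$ is $(8,\ell+6)$ or $(10,\ell+7)$. For a subbundle as in Proposition~\ref{prop:Y}(3), the bounds of Lemma~\ref{lem:hyp} are at most $k(b+\ell/2)$ and $(k-1)b+k\ell$. Both are less than $k\mu$ for $k\leq3$.

\smallskip
\emph{Case $s=2$, $r=6$.} Here $g\geq14$. Take $\ell=\lfloor g/2\rfloor$. Then $g'\geq7$ and $s'=1$, so $E'$ is stable by the first case. Its slope $g'+3/2$ lies strictly between $\ell$ and $2\ell$, and Proposition~\ref{prop:Y}(1) applies.

\smallskip
\emph{Case $s\geq3$.} We use induction on $g$. If $r=5$, the pair $(g-16,d-12)$ has genus at least $2$ and Brill--Noether number at least $8$. It is therefore not exceptional, and Corollary~\ref{cor:period}(2) applies. If $r=6$, apply Corollary~\ref{cor:period}(3) to $(g-19,d-16)$. This pair is exceptional only when $(g,d)=(21,24)$. In that case, use Proposition~\ref{prop:Y}(1) with $(g',d')=(13,16)$ and $\ell=\ell_0=8$, where $\mu(E')=14$.
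\end{proof}

\section{Joining Curves in Complementary Subspaces}\label{sec:join}

\subsection{The Degeneration}
Let $r$ be arbitrary, and write $A=A_1\oplus A_2$ with $m_i=\dim A_i\geq2$. Let $C_i\to\PP A_i$ be a general nondegenerate nonspecial curve of genus $g_i$ and degree $d_i$. If $m_i=2$, we take $C_i$ to be the line itself. Put $E_i=N_{C_i/\PP A_i}(-1)$, which has rank $m_i-2$.

Let $X$ be the union of $C_1$, $C_2$, $\ell\geq1$ general lines joining $C_1$ to $C_2$, and $p$ general $1$-secant lines joining points $u_h\in C_2$ to points $v_h\in\PP A_1$. Then $H^1(\OO_X(1))=0$, so $X$ is a BN-curve with
\[g=g_1+g_2+\ell-1,\qquad d=d_1+d_2+\ell+p.\]

Fix $i$. Let $y_j\in C_i$ and $x_j\in C_{3-i}$ be the ends of the $j$th joining line, and write $T_{y_j}=\langle y_j,y_j'\rangle$. For $0\leq t\leq\ell$, define a bundle $B_i^t$ on $C_{3-i}$ by adjoining the following sections to $A_i\otimes\OO$, where $z$ denotes a local parameter:
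\begin{itemize}
\item $y_j/z^2$ and $y_j'/z$ at $x_j$, for $j\leq t$;
\item $y_j/z$ at $x_j$, for $j>t$;
\item $v_h/z^2$ at each $u_h$, if $i=1$.
\end{itemize}
Its degree is $\ell+2t+2p_i$, where $p_1=p$ and $p_2=0$. Put
\[\beta_i(f,w)=\min_{0\leq t\leq\ell}\big(e_{f+w}(B_i^t)-tw\big).\]

\begin{proposition}\label{prop:join}
We have
\[e_k(E_X)\leq\max\Big\{\ell w+\sum_{i=1}^2\big(e_{f_i}(E_i)+\beta_i(f_i,w)\big)\Big\},\]
where the maximum is over integers with $f_1+f_2+w=k$, $0\leq f_i\leq m_i-2$ and $0\leq f_i+w\leq m_i$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:lines}(1) to replace the $1$-secant lines by modifications. The resulting bundle $E$ restricts to $E_i\oplus B_{3-i}^0$ on $C_i$. Let $\pi$ contract the joining lines to nodes. By Lemma~\ref{lem:lines}(2), the sheaf $\pi_*E$ consists of pairs of sections on $C_1$ and $C_2$ with equal images in every $A/(T_{x_j}+T_{y_j})$. These conditions are equivariant for the torus that rescales $A_2$. Therefore
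\[\pi_*E=\mathcal E_1\oplus\mathcal E_2,\qquad\mathcal E_i=\ker\Big(E_i\oplus B_i^0\to\bigoplus_jA_i/T_{y_j}\Big).\]

Let $\mathcal F\subset E$ have rank $k$ on every component. Then $\chi(\mathcal F)\leq\chi(\pi_*\mathcal F)=\chi(\mathcal F_1)+\chi(\mathcal F_2)$, where $\mathcal F_1=\pi_*\mathcal F\cap\mathcal E_1$ and $\mathcal F_2$ is the image of $\pi_*\mathcal F$ in $\mathcal E_2$. Let $F_i\subset E_i$ and $G_i\subset B_i^0$ be the subbundles generically generated by $\mathcal F_i$. Put $f_i=\operatorname{rk}F_i$ and $w=k-f_1-f_2$. Counting ranks on $C_1$ and $C_2$ gives $\operatorname{rk}G_i=f_i+w$. Moreover,
\begin{equation}\label{eq:chi}
\chi(\mathcal F_i)\leq\chi(F_i)+\chi(G_i)-\sum_j\dim\operatorname{im}\big(F_i\oplus G_i\to A_i/T_{y_j}\big).
\end{equation}

The $j$th image has dimension at least $f_i$, because $E_i|_{y_j}=A_i/T_{y_j}$. It also has dimension at least $f_i+w-w_j$, where $w_j=\dim(G_i|_{x_j}\cap\langle y_j/z,y_j'\rangle)$. Use the second estimate for $j\leq t$ and the first for $j>t$. The saturation of $G_i$ in $B_i^t$ has degree $\deg G_i+\sum_{j\leq t}w_j$. Hence
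\[\chi(\mathcal F_i)\leq e_{f_i}(E_i)+\beta_i(f_i,w)-\ell f_i+f_i\chi(\OO_{C_i})+(f_i+w)\chi(\OO_{C_{3-i}}).\]
Add these two inequalities and subtract $k\chi(\OO_X)=k(\chi(\OO_{C_1})+\chi(\OO_{C_2})-\ell)$.
\end{proof}

\subsection{The Bundles $B_i^t$}
The flags $y_j\in T_{y_j}$ vary independently of the points $x_j$, so these bundles are easy to specialize. Put $m=m_i$, and assume $\ell\geq m$.

\begin{lemma}\label{lem:B}
The bundle $B_i^t$ specializes to a balanced sum of line bundles in each of the following cases:
\begin{enumerate}
\item $t=0$;
\item $t=\ell$ is even, and either $m=3$ and $p_i\leq1$, or $m=4$ and $p_i=0$;
\item $t=\ell$ is divisible by $m$, $p_i=0$ and $g_i\geq1$;
\item $(m,\ell,t,p_i)=(4,6,1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $a_1,\dots,a_m$ of $A_i$. The curve $C_i$ specializes to a curve containing the chain of lines $\overline{a_1a_2},\dots,\overline{a_{m-1}a_m}$. If $g_i\geq1$, we may close the chain into a polygon. So we can specialize each $v_h$ to any basis vector, and each $(y_j,y_j')$ to any pair of adjacent vertices $(a_b,a_c)$, which we denote by $(b,c)$. The bundle then splits. A vector $v_h$ adds $2$ to one degree. The pair $(b,c)$ adds $1$ to the $b$th degree if $j>t$. If $j\leq t$, it adds $2$ to the $b$th degree and $1$ to the $c$th.

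This gives (1) and (4). For (3), go around the polygon $\ell/m$ times. For $m=3$, the pairs $(1,2),(3,2)$ together contribute $(2,2,2)$, and the pairs $(1,2),(2,1),(3,2),(3,2)$ with $v_1=a_1$ contribute $(5,5,4)$. For $m=4$, alternate $(1,2)$ and $(2,1)$ for half of the flags, and $(3,4)$ and $(4,3)$ for the other half.
\end{proof}

\begin{lemma}\label{lem:Bell}
Suppose $g_{3-i}=1$ and $p_i=0$. Then $B_i^0$ is semistable. If $g_i\geq1$, so is $B_i^\ell$.
\end{lemma}

\begin{proof}
The $y_j$ span $A_i$, so every nonzero quotient bundle of either bundle has positive degree. By Lemma~\ref{lem:transl}, the terms of the HN-filtrations have degrees divisible by $\ell$. This settles $B_i^0$, which has degree $\ell$.

Write $B(\ell)=B_i^\ell$, of degree $3\ell$. If it is unstable, it has a subbundle $G$ of rank $k$ and degree $a\ell$, with $a\in\{1,2\}$ and $am>3k$. When $m\mid\ell$, it is semistable by Lemma~\ref{lem:B}(3).

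If $m\not\equiv2\pmod3$, use descending induction on $\ell$. Since $B(\ell)\subset B(\ell+1)$, we get $(am-3k)(\ell+1)\leq am$. But $am-3k\geq a$ for such $m$, which contradicts $\ell\geq m$.

If $m\equiv2\pmod3$, use ascending induction from $\ell=m$. Intersecting $G$ with $B(\ell-1)$ gives $(am-3k)(\ell-1)\leq(3-a)m$. Now $am-3k\geq3-a$, so equality holds. Thus $\ell=m+1$, and $G\cap B(m)$ has slope $3$ and contains $y_\ell$ in its fiber at $x_\ell$. But the polygon specializes $B(m)$ to the sum of the distinct line bundles $\OO(2x_j+x_{j-1})$, with indices modulo $m$. So $B(m)$ has only finitely many subbundles of slope $3$, contradicting the generality of $y_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Corollary~\ref{cor:period}(1), we may assume that $c=d-g-r$ is less than $n$. Choose $m_1$ odd, with $|m_1-m_2|\leq2$. Since $n\geq8$, we have $m_i\geq5$ and $1/2\leq m_i/n\leq3/4$. Take $g_1=g_2=1$, $p=0$ and $\ell=g-1\geq\max(8,m_i)$.

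Write $d_i=m_i+c_i$ with $c_1+c_2=c$. The bundle $E_i$ is semistable of slope $\mu_i=2+(4+2c_i)/(m_i-2)$. The sum $E_1\oplus E_2$ has slope $\nu=2+(8+2c)/(n-2)\leq17/3$. Since $(m_i-2)/(n-2)\geq3/8$, we can choose $c_i\geq0$ with $|\mu_i-\nu|\leq1/(m_i-2)$. From $n(\mu-\nu)=4\ell-2\nu$ we obtain
\[\ell<2\ell-\nu-\tfrac53\leq m_i(\mu-\mu_i)\leq3\ell-\tfrac32\nu+\tfrac53<3\ell.\]
So $m_i(\mu-\mu_i)=(1+2\alpha_i)\ell$ with $0<\alpha_i<1$. Lemma~\ref{lem:Bell} gives
\[\beta_i(f,w)\leq\frac{\ell(f+w)}{m_i}\qquad\text{and}\qquad\beta_i(f,w)\leq\frac{3\ell(f+w)}{m_i}-\ell w.\]

Average these with weights $1-\alpha_i$ and $\alpha_i$. The expression in Proposition~\ref{prop:join} is then at most $\mu(f_1+f_2)+\kappa w$ for a constant $\kappa$. At $(f_1,f_2,w)=(m_1-2,m_2-2,2)$ this linear form equals $\deg E_1+\deg E_2+4\ell=n\mu$. Hence $\kappa=\mu$, and $e_k(E_X)\leq k\mu$.

Equality requires the two bounds on $\beta_i$ to agree, that is, $2(f_i+w)=m_iw$ for both $i$. As $m_1$ is odd, $w$ is $0$ or $2$, and so $k$ is $0$ or $n$.
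\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\subsection{Applying Proposition~\ref{prop:join}}
In the following table, $C_i$ is recorded as $(g_i,d_i,m_i-1)$. We bound $e_f(E_i)$ by Theorem~\ref{thm:known}. For a plane curve, $E_i$ is a line bundle of degree $2d_i+2g_i-2$. We bound $\beta_i$ by Lemma~\ref{lem:B}, using $t=0$ and, when $m_i\geq3$, also $t=\ell$. The rows marked $\dagger$ use Lemma~\ref{lem:Bell}, and the row marked $\ddagger$ also uses $t=1$.

For example, in the first row $\deg E_i=2$, and $B_i^0$ and $B_i^4$ specialize to the types $(2,1,1)$ and $(4,4,4)$. Up to symmetry, the triples $(f_1,f_2,w)$ with $k=2$ are $(1,1,0)$, $(1,0,1)$ and $(0,0,2)$. They give $8$, $9$ and $8$.

\begin{center}
\begin{tabular}{c|l|c|c|c|c|l|c}
$r$ & $(g,d)$ & $C_1$ & $C_2$ & $\ell$ & $p$ & bounds on $e_1,e_2,\dots$ & $\mu$\\\hline
5 & $(3,8)$ & $(0,2,2)$ & $(0,2,2)$ & 4 & 0 & $4,9,14$ & $5$\\
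 & $(3,9)$ & $(0,2,2)$ & $(0,2,2)$ & 4 & 1 & $5,10,16$ & $5.5$\\
 & $(3,10)$ & $(0,1,1)$ & $(0,5,3)$ & 4 & 0 & $5,12^*,17$ & $6$\\
 & $(3,11)$ & $(0,3,2)$ & $(0,3,2)$ & 4 & 1 & $6,12,19$ & $6.5$\\
 & $(4,9)$ & $(0,1,1)$ & $(1,4,3)$ & 4 & 0 & $5,12^*,17$ & $6$\\
 & $(4,10)$ & $(0,1,1)$ & $(1,5,3)$ & 4 & 0 & $6,13^*,19$ & $6.5$\\
 & $(4,11)$ & $(0,1,1)$ & $(1,5,3)$ & 4 & 1 & $6,14^*,20$ & $7$\\
 & $(4,12)$ & $(0,1,1)$ & $(1,5,3)$ & 4 & 2 & $7,15^*,22$ & $7.5$\\
 & $(5,10)$ & $(0,2,2)$ & $(0,2,2)$ & 6 & 0 & $6,12,20$ & $7$\\
 & $(5,11)$ & $(0,3,2)$ & $(0,2,2)$ & 6 & 0 & $6,14,22$ & $7.5$\\
 & $(5,12)$ & $(0,3,2)$ & $(0,3,2)$ & 6 & 0 & $6,14,22$ & $8$\\
 & $(5,13)$ & $(0,4,2)$ & $(0,3,2)$ & 6 & 0 & $8,16,24$ & $8.5$\\
 & $(6,11)^\dagger$ & $(1,3,2)$ & $(1,3,2)$ & 5 & 0 & $7,14,23$ & $8$\\
 & $(6,12)$ & $(1,3,2)$ & $(0,3,2)$ & 6 & 0 & $8,16,24$ & $8.5$\\
 & $(6,13)$ & $(1,3,2)$ & $(0,4,2)$ & 6 & 0 & $8,16,26$ & $9$\\
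 & $(6,14)$ & $(1,3,2)$ & $(0,4,2)$ & 6 & 1 & $9,18,28$ & $9.5$\\\hline
6 & $(3,9)$ & $(0,2,2)$ & $(0,3,3)$ & 4 & 0 & $4,8,13,17$ & $4.4$\\
 & $(4,10)$ & $(0,2,2)$ & $(1,4,3)$ & 4 & 0 & $5,10,15,20$ & $5.2$\\
 & $(4,11)$ & $(0,2,2)$ & $(1,4,3)$ & 4 & 1 & $5,11,16,22$ & $5.6$\\
 & $(5,11)^\dagger$ & $(0,1,1)$ & $(1,5,4)$ & 5 & 0 & $5,11,17,23$ & $6$\\
 & $(5,12)^\dagger$ & $(0,1,1)$ & $(1,6,4)$ & 5 & 0 & $5,12,18,25$ & $6.4$\\
 & $(6,12)^\ddagger$ & $(0,2,2)$ & $(1,4,3)$ & 6 & 0 & $6,13,19,26$ & $6.8$\\
 & $(6,13)$ & $(0,1,1)$ & $(2,7,4)$ & 5 & 0 & $6,14,21,28$ & $7.2$\\
 & $(6,14)$ & $(0,1,1)$ & $(2,8,4)$ & 5 & 0 & $6,14,22,30$ & $7.6$
\end{tabular}
\end{center}

Every bound is less than $k\mu$, except for the starred ones. These equal $2\mu$, and arise only from $(f_1,f_2,w)=(0,1,1)$.

\begin{lemma}\label{lem:g4}
Stability holds for $(g,d)=(4,10),(4,11),(4,12)$ in $\PP^5$.
\end{lemma}

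\begin{proof}
Suppose the starred bound is attained. Then the estimates in the proof of Proposition~\ref{prop:join} are equalities for $i=2$ and $t=0$. So $F_2\subset E_2$ is a line subbundle of degree $5$, the subbundle $G_2\subset B_2^0\cong\OO_{\PP^1}(1)^{\oplus4}$ is isomorphic to $\OO(1)^{\oplus2}$, and each image in \eqref{eq:chi} is $F_2|_{y_j}$.

Let $h_j\in A_2^\vee$ be a nonzero form vanishing on the preimage of $F_2|_{y_j}$. By Theorem~\ref{thm:known}(1), there are finitely many choices for $F_2$. Since the $y_j$ are general, $h_j(y_i)\neq0$ for $i\neq j$. In an affine coordinate $x$ on the line $C_1$, the bundle $G_2$ has a nonzero section $\sum_i\lambda_iy_i/(x-x_i)$ with constant $\lambda_i$. It satisfies
\[\sum_{i\neq j}\frac{h_j(y_i)}{x_j-x_i}\lambda_i=0\qquad(1\leq j\leq4).\]
In the determinant of this system, exactly one term has double poles along both $x_1=x_2$ and $x_3=x_4$. So the determinant is nonzero for general $x_j$, a contradiction.
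\end{proof}

\subsection{Specializing the Linear Series}
Fix a general curve $C$ and a general nonspecial line bundle $L$ of degree $d$. Let the series $V\subset H^0(L)$ vary in its Grassmannian. A rational map from a Grassmannian to $\Pic C$ is constant. Its use in the next lemma follows \cite{CLV2} and the ``moving determinant'' argument of \cite{Liu}.

\begin{lemma}\label{lem:move}
Suppose that, as $V$ varies, $E_C$ specializes to extensions $0\to S\to E_0\to\overline E\to0$ for infinitely many nonisomorphic line bundles $S$ of the same degree. Assume that $|\deg S-\mu|<1$, and that
\[e_k(\overline E)<k\mu\quad\text{and}\quad\deg S+e_k(\overline E)<(k+1)\mu\qquad(1\leq k\leq n-2).\]
Then $E_C$ is stable for general $V$.
\end{lemma}

\begin{proof}
A subsheaf of $E_0$ of rank $0<k<n$ and slope at least $\mu$ either equals $S$ or maps isomorphically onto $\overline E$. If the general $E_C$ is unstable, its maximal destabilizing subbundle has constant determinant. That determinant specializes to $S$ or to $KL^2S^{-1}$, a contradiction. If $E_C$ is strictly semistable, it has exactly two Jordan--H\"older (JH) factors, of ranks $1$ and $n-1$. The factor of rank one is constant and specializes to $S$, again a contradiction.
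\end{proof}

Let $Z$ be a general effective divisor of degree $z\geq1$, where $d-z\geq g+r-1$. Specialize $V$ to $\overline V\oplus\langle\sigma\rangle$, where $\overline V\subset H^0(L(-Z))$ and $\sigma\in H^0(L)$ are general. This series is unramified. Comparing the kernels of the maps to principal parts, and taking determinants, gives
\begin{equation}\label{eq:proj}
0\to\OO_C(2Z)\to E_0\to\overline E\to0,
\end{equation}
where $\overline E$ is the twisted normal bundle of a general BN-curve of degree $d-z$ in $\PP^{r-1}$. This pointing bundle sequence is used similarly in \cite{CS,Liu}.

\begin{lemma}\label{lem:P5}
Stability holds for $(g,d)=(2,11),(3,10),(4,13)$ in $\PP^5$.
\end{lemma}

\begin{proof}
Use \eqref{eq:proj} with $z=\mu/2$. For $(2,11)$ and $(4,13)$, the bundle $\overline E$ is stable of slope $\mu$ by Theorem~\ref{thm:known}(3), and Lemma~\ref{lem:move} applies.

For $(3,10)$, write $\overline L=L(-Z)=K(s_1+s_2+s_3)$. Then $E_0$ is semistable, with four distinct JH factors $\OO(2Z)$ and $\overline L(-s_i)$. Suppose $E_C$ is not stable. By the table, it has two JH factors of rank $2$. Their limits divide the four line bundles into two pairs, and this singles out one $s_i$. The choice is a rational function of $\overline L$, $Z$, $\sigma$ and the direction of approach in the Grassmannian. For given $\overline L$, the other data vary in an irreducible family. This is impossible, because monodromy in $\overline L$ permutes the $s_i$ transitively.
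\end{proof}

\begin{lemma}\label{lem:g2}
Stability holds for $(g,d)=(2,8),(2,9),(2,10)$ in $\PP^5$.
\end{lemma}

\begin{proof}
Write $d=7+c$, so that $\mu=4+c/2$. Choose general points $u_1,\dots,u_c\in C$, and put $L_0=L(-\sum u_i)$. Let $f_0\in A\otimes H^0(L_0)$ be the complete embedding, with twisted normal bundle $E_{f_0}$. Choose general $v_i\in A$ and $\tau_i\in H^0(L_0(u_i))$. As $t\to0$, the maps $f_0+t\sum v_i\tau_i$ acquire the $1$-secant lines $\overline{u_iv_i}$. By Lemma~\ref{lem:lines}(1), $E_C$ specializes to $E_0=E_{f_0}[2u_1\to v_1]\cdots[2u_c\to v_c]$.

We use the normal sequence of the hyperelliptic scroll, as in \cite{Liu}. Put $S=L_0K^{-1}$, and let $P$ be the dual of the kernel of $H^0(S)\otimes\OO\to S$. It is stable of rank $3$ and degree $5$ \cite{EL}. Write $\bar x$ for the hyperelliptic conjugate of $x$. The spaces $H^0(L_0(-2x-\bar x))$ form a subbundle $P^\vee\otimes K^{-1}\subset E_{f_0}^\vee$. We obtain
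\[0\to S\to E_{f_0}\to P\otimes K\to0\qquad\text{and}\qquad0\to S\to E_0\to P'\otimes K\to0,\]
where $P'$ is the modification of $P$ along the $1$-jets of sections of $\PP P$ defined by $v_i$ at $u_i$.

These jets are general. Indeed, the vectors vanishing in $P\otimes K$ at $u$ form the span of $2u+\bar u$. Their derivatives fill the image of the span of $3u+2\bar u$, which is a plane in the fiber. Adding such vectors to a general $v$ therefore produces every derivative modulo $v$.

Next we count line subbundles and quotients of $P$. For a line bundle $M$, the space $\Hom(P,M)$ is the kernel of $H^0(S)\otimes H^0(M)\to H^0(SM)$. It vanishes if $h^0(M)\leq1$. By the pencil trick, it has dimension $2$ if $M$ is $K$, $K(x)$ or $SK^{-1}$, and dimension $1$ for all other $M$ of degree $3$. Riemann--Roch gives
\[\dim\Hom(M,P)=2-3\deg M+\dim\Hom(P,KM).\]
Together with the stability of $P$, this yields the following bounds.
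\begin{itemize}
\item Line subbundles have degree $e\leq1$. They form a family of dimension at most $1$ if $e=1$, and at most $3-3e$ if $e\leq0$.
\item Line quotients have degree $e\geq2$. For $e=2,3,4$, they form families of dimension at most $1,2,5$.
\end{itemize}

A line subbundle of $P'$ of degree at least $c+1$ comes from one of $P$ of degree $e\geq1-c$. Each such subbundle of $P$ imposes at least $2(c+1-e)$ conditions on the jets. A line quotient of $P'$ of degree at most $c+1$ comes from one of $P$ of degree $e\leq c+1$, which imposes at least $c-1+e$ conditions. For $1\leq c\leq3$, these numbers exceed the dimensions above, so neither exists. Hence $e_1(P'\otimes K)\leq c+2$ and $e_2(P'\otimes K)\leq c+7$. Since $S$ has degree $5$ and varies with the $u_i$, Lemma~\ref{lem:move} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:exc} treats the five exceptions. For $r=5$, the table and Lemmas~\ref{lem:g4}, \ref{lem:P5} and~\ref{lem:g2} cover all the cases of Theorem~\ref{thm:reduce}. So the theorem holds in $\PP^5$.

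For $r=6$, the table leaves $(g,d)=(4,12)$ and the following sixteen cases. In each, let $z$ be the integer nearest to $\mu/2$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$g$ & 2 & 3 & 4 & 5 & 6\\\hline
$d$ & $10,11,12,13,14$ & $10,11,12,13$ & $13,14$ & $13,14,15$ & $15,16$\\
$d-z$ & $8,9,9,10,11$ & $8,8,9,10$ & $10,11$ & $10,10,11$ & $11,12$
\end{tabular}
\end{center}
By the theorem in $\PP^5$, the bundle $\overline E$ in \eqref{eq:proj} is stable. Put $\varepsilon=2z-\mu\in\{0,\pm\frac25,\pm\frac45\}$. Then $\mu(\overline E)=\mu-\varepsilon/4=2z-5\varepsilon/4$ lies in $\frac12\mathbb Z$, and is an integer if $|\varepsilon|=\frac45$. For $1\leq k\leq3$, it follows that $k\mu(\overline E)-e_k(\overline E)$ is at least $\frac12$, and at least $1$ if $|\varepsilon|=\frac45$. In either case it exceeds $|\varepsilon|$, so Lemma~\ref{lem:move} applies.

Finally, for $(4,12)$ take $z=3$. Then $\overline E$ belongs to the exceptional triple $(4,9,5)$. The two rank $2$ bundles of \S\ref{sec:49} are stable, because the table gives $e_1(\overline E)\leq5$ and $e_3(\overline E)\leq17$. So $E_0$ is semistable with JH factors of ranks $1,2,2$. Hence $E_C$ is semistable, with exactly one JH factor of odd rank, and the determinant of this factor is independent of $V$. If $E_C$ were not stable, that determinant would specialize to one of $\OO(2Z)$, $LKM^{-1}(Z)$ and $LM(Z)$. All three vary with $Z$. Therefore $E_C$ is stable.
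\end{proof}

\end{document}
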